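\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\CM}{Cohen-Macaulay}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\rt}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\operatorname{SL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
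\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Associated graded modules over quotient singularities]{Non-existence of Cohen-Macaulay associated graded modules over almost all cyclic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be any field and let $d \geq 4$. We prove that, for a proportion tending to one of the $d$-dimensional cyclic quotient singularities of order $r$ (as $r \rt \infty$), no maximal \CM\ module has a \CM\ associated graded module. In particular these rings have no Ulrich modules, and we prove this weaker statement for $d = 3$ as well. As an application we obtain normal \CM\ isolated singularities, of every dimension at least two and in every characteristic, over which no maximal \CM\ module has a \CM\ associated graded module.
\end{abstract}

\maketitle

\section{Introduction}
Let $(A,\m)$ be a complete \CM\ local ring. For a finitely generated $A$-module $M$ put $G(M) = \bigoplus_{n \geq 0} \m^nM/\m^{n+1}M$. A maximal \CM\ (MCM) module is always non-zero in this paper. It is \emph{Ulrich} if its multiplicity equals its minimal number of generators. Consider the following two questions.
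\begin{enumerate}
\item Does $A$ have an Ulrich module?
\item Does $A$ have an MCM module $M$ with $G(M)$ \CM?
\end{enumerate}
The first is due to Ulrich \cite{U}. The second is much weaker. Every Ulrich module answers it, as does every MCM module of minimal multiplicity, and so does $A$ itself when $G(A)$ is \CM.

The modules in (2) are the subject of Puthenpurakal's paper \cite{P} and of its sequel \cite{MP}. It is shown in \cite{P} that two such modules $M, N$ with $\dim \operatorname{Ext}^1_A(M,N) > 0$ give rise to infinitely many indecomposable ones of bounded multiplicity. Thus Brauer-Thrall type theorems follow once suitable modules are known to exist. The difficulty lies in finding the first ones.

Here is what was known.

(1) Ulrich modules exist in dimension at most one, over rings of minimal multiplicity and over two dimensional homogeneous \CM\ domains; see \cite{BHU} and \cite[Section 2]{P}. They also exist over strict complete intersections \cite{HUB}. Yhee \cite{Y} found domains, not \CM, without Ulrich modules. Iyengar, Ma, Walker and Zhuang \cite{IMWZ} then found \CM\ examples, among them cones over curves polarized by a non-effective theta characteristic. In characteristic zero Anghel \cite{An1} found smooth projective surfaces without Ulrich bundles. This led to rings with no MCM module at all (see the survey \cite{An2}), but such rings are of course not \CM.

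(2) The answer is yes in all the positive cases above. It is also yes for the complete intersections and the Gorenstein normal domains of \cite[Theorem 1.1]{IMWZ}. There the powers of $\m$ are truncations of a grading, and so $G(A)$ is \CM. We know of no earlier example of a \CM\ ring for which (2) has a negative answer.

We show that a negative answer is the rule, even among the mildest singularities. For $r \geq 2$ let $\mathcal{W}_r$ be the set of $w \in (\ZZ/r)^d$ whose entries generate $\ZZ/r$. For $w \in \mathcal{W}_r$ and a field $k$, let
\[
A_{r,w} = k[[\, X^u \mid u \in \mathbb{N}^d,\ w \cdot u \equiv 0 \pmod r \,]] \subseteq k[[X_1,\ldots,X_d]].
\]
This is the cyclic quotient singularity $\frac{1}{r}(w_1,\ldots,w_d)$. It is a normal \CM\ domain and a direct summand of a regular ring. Our main result is

\begin{theorem}\label{main}
Fix $d \geq 3$. There are subsets $\mathcal{B}_r \subseteq \mathcal{W}_r$, with $|\mathcal{B}_r|/|\mathcal{W}_r| \rt 1$ as $r \rt \infty$, such that the following hold for every $w \in \mathcal{B}_r$ and every field $k$.
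\begin{enumerate}[\rm (i)]
\item If $d \geq 4$ then $G(M)$ is not \CM\ for any MCM $A_{r,w}$-module $M$.
\item The ring $A_{r,w}$ has no Ulrich module.
\end{enumerate}
\end{theorem}

No hypothesis is made on the rank of $M$, and $M$ need not be graded. The bound $d \geq 3$ is sharp. For $d = 2$ the rings $A_{r,w}$ have minimal multiplicity, so they have Ulrich modules and every MCM module has a \CM\ associated graded module.

Our proof passes to general hyperplane sections. This settles (2) in the negative in every dimension in which it can fail.

\begin{corollary}\label{all-dim}
Let $k$ be an algebraically closed field and let $n \geq 2$. There is an $n$-dimensional complete normal \CM\ local $k$-algebra, with an isolated singularity, such that $G(M)$ is not \CM\ for any MCM module $M$.
\end{corollary}

\emph{Method used to prove our results:}\\
The components of $\Proj G(A_{r,w})$ correspond to the compact facets of the Newton polyhedron of $\m$. We show that a single facet $P$ can rule out all modules, whatever the other facets are. Suppose that $P$ has lattice distance $a \geq 2$ from the origin and that the blow-up of $\m$ is regular at the generic point of the component of $P$. Along this component $G(M)$ then has a filtration with $a$ layers. If $G(M)$ is \CM, the bottom layer has no sections in negative degree. For suitable $P$ this forces the top layer to have very few generators. On the other hand the top layer must contain the multiples of these generators by many monomials from the interior of the cone over $P$. The two facts are incompatible when $P$ has few lattice points and large volume; see Theorem \ref{basic}. Finally, the presence of such a facet is an open condition on the lattice, invariant under the positive diagonal group. So it holds for almost every lattice.

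The idea of comparing the top and bottom layers along a non-reduced exceptional divisor comes from \cite[Theorem 3.1]{IMWZ}, where it is applied to Ulrich modules when the whole exceptional divisor is a multiple of a Cartier divisor. The localization to one component and the count of generators are what we add to it. Our polytope in dimension $d \geq 4$ is a variant of the tetrahedra of Reeve \cite{R}, and the triangles we use for $d = 3$ occur in Karpenkov's classification \cite{K}. Kontsevich and Suhov \cite{KS} used ergodicity of the diagonal group to study the faces of such polyhedra.

\begin{remark}
In \cite{P} it is assumed that $G(A)$ is \CM, and the question is whether there is a \emph{non-free} $M$ as in (2). This is proved there in dimension two. Corollary \ref{all-dim} shows that the assumption on $G(A)$ cannot be dropped, already in that dimension. We do not decide the question of \cite{P} under its stated assumption when $\dim A \geq 3$. We also do not know whether Theorem \ref{main}(i) holds for $d = 3$.
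\end{remark}

The paper is organized as follows. Section two contains preliminaries. In section three we prove the basic inequalities. In section four we construct cones which violate them. Theorem \ref{main} and Corollary \ref{all-dim} are proved in section five. In the last section we give an explicit three dimensional quotient singularity which has a \CM\ associated graded ring and no Ulrich module.

\section{Preliminaries}
In this section we fix notation and state the results that we use. Modules are finitely generated. For $x \in \m$ we write $x^*$ for its class in $G(A)_1$.

\begin{s}\label{cut}
Let $\dim A = d$ and let $x_1^*,\ldots,x_d^*$ be a system of parameters of $G(A)$. Let $M$ be an MCM $A$-module. Then $G(M)$ is \CM\ if and only if it is free over $k[x_1^*,\ldots,x_d^*]$. The module $M$ is Ulrich if and only if $G(M)$ has a basis in degree zero. If $G(M)$ is \CM\ then for every $i$
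\[
G\big(M/(x_{i+1},\ldots,x_d)M\big) = G(M)/(x_{i+1}^*,\ldots,x_d^*)G(M).
\]
So both properties pass to these quotients. They are also preserved by a flat local extension $A \rt A'$ for which $\m A'$ is the maximal ideal. \emph{We may therefore assume that $k$ is algebraically closed}, and we do so from now on.
\end{s}

\begin{s}
Let $\Lambda$ be a lattice of rank $d \geq 3$. We write $X^u$ for the monomial of $u \in \Lambda$. A \emph{cone} means a closed $d$-dimensional simplicial cone in $\Lambda_\RR$. If $C$ is a rational cone then $k[[\Lambda \cap C]]$ is a complete normal domain. It is \CM\ by Hochster's theorem \cite[Theorem 6.3.5]{BH}.
\end{s}

\begin{s}\label{polytope}
\emph{The polytope $P$:} Fix a surjection $h \colon \Lambda \rt \ZZ$ and an integer $a \geq 2$. Set $\deg = h/a$ and $\Lambda_0 = \ker h$. Let $P$ be a lattice polytope in the hyperplane $\deg = 1$ and put $Y = P \cap \Lambda$. We assume that \emph{the differences of elements of $Y$ generate $\Lambda_0$}. Consider the graded rings
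\[
R = k[X^y \mid y \in Y] \ \subseteq\ \wt{R} = \bigoplus_{j \geq 0} \ \bigoplus_{u \in jP \cap \Lambda} k X^u .
\]
We use the following standard facts; see \cite[Section 6.3]{BH} and \cite{F}.
\begin{enumerate}[\rm (1)]
\item $\wt{R}$ is finite over $R$, is \CM\ and has negative $a$-invariant. So over a linear Noether normalization it is free, with a basis in degrees at most $d-1$.
\item $W = \Proj \wt{R}$ is a normal toric variety. Its degree is the normalized volume $\vol(P)$. Its open torus $\mathbb{T} = \Spec k[\Lambda_0]$ is embedded in $\Proj R$.
\item Each facet $e$ of $P$ gives a toric divisor $D_e$ of degree $\vol(e)$. Let $\lambda_e$ be the linear form on $\Lambda_\RR$ which vanishes on $e$, is non-negative on $P$ and maps $\Lambda_0$ onto $\ZZ$. For $u \in \Lambda_0$ the order of $X^u$ along $D_e$ is $\lambda_e(u)$. Moreover
\begin{equation}\label{mink}
\sum_e \vol(e)\, \lambda_e = \vol(P) \cdot \deg .
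\end{equation}
\end{enumerate}
\end{s}

\begin{s}\label{ergodic}
\emph{The space of lattices:} Let $\mathcal{L} = \SL_d(\RR)/\SL_d(\ZZ)$ be the space of unimodular lattices in $\RR^d$, with its invariant probability measure $\mu$. We need two theorems.
\begin{enumerate}[\rm (1)]
\item (Moore \cite{Mo}.) The group of positive diagonal matrices in $\SL_d(\RR)$ acts ergodically on $(\mathcal{L},\mu)$.
\item (Equidistribution of Hecke points \cite{COU}, \cite{EO}.) Let $\mathcal{L}_r$ be the finite set of lattices $r^{-1/d}L$, where $L \subseteq \ZZ^d$ and $\ZZ^d/L \cong \ZZ/r$. As $r \rt \infty$ the uniform probability measure on $\mathcal{L}_r$ converges weakly to $\mu$. In particular, for every open set $\mathcal{U} \subseteq \mathcal{L}$,
\[
\liminf_{r \rt \infty} \frac{|\mathcal{L}_r \cap \mathcal{U}|}{|\mathcal{L}_r|} \geq \mu(\mathcal{U}).
\]
\end{enumerate}
\end{s}

\section{The basic inequalities}
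We keep the notation of \ref{polytope}. In this section we show that a module with \CM\ associated graded module forces an upper bound on $\vol(P)$.

\begin{definition}
A cone $C$ containing $P$, with $\deg > 0$ on $C \setminus \{0\}$, is \emph{admissible} if the following hold.
\begin{enumerate}[\rm (a)]
\item Every non-zero $u \in \Lambda \cap C$ has $\deg u \geq 1$. If in addition $\deg u < 3/2$, then $u$ lies in the cone over $P$.
\item There is $u \in \Lambda \cap C$ with $h(u) = a+1$.
\end{enumerate}
\end{definition}
By (a) the lattice points of degree one in $C$ are exactly the elements of $Y$.

\begin{s}
Write $C = \{ \ell_1 \geq 0, \ldots, \ell_d \geq 0\}$, with the linear forms scaled so that $\sum_i \ell_i = \deg$. Fix $y_1,\ldots,y_d \in Y$ and set
\[
\epsilon = \max_{i \neq j} \ell_i(y_j).
\]
We say that $z \in \Lambda$ is \emph{deep} if $\ell_i(z) > 8d\epsilon$ for all $i$. If $z$ is deep then $z \in C$, and $z + u$ is deep for every $u \in \Lambda \cap C$.

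Fix $\xi \in \Lambda$ with $h(\xi) = -1$. Fix also deep points $z_1,\ldots,z_n$ such that each $z_i - \xi$ has degree in $\{1,\ldots,d+1\}$. For a facet $e$ of $P$ the numbers $\lambda_e(z_i - \xi)$ are integers. We set
\[
\delta_e = \min_i \lambda_e(z_i - \xi), \qquad
\delta = \sum_e \delta_e \vol(e), \qquad
\delta^+ = \sum_e \max\{\delta_e,0\} \vol(e).
\]
\end{s}

\begin{s}\label{setup}
Let $C$ be a rational admissible cone and let $A = k[[\Lambda \cap C]]$. Choose a finite set of monomials generating $\m$, and let $x_1,\ldots,x_d$ be general $k$-linear combinations of them. Put $\ov{A} = A/(x_3,\ldots,x_d)$.
\end{s}

The main result of this section is

\begin{theorem}\label{basic}
(with hypotheses as in \ref{setup}.) Let $M$ be an MCM $\ov{A}$-module with support $\Spec \ov{A}$ and with $G(M)$ \CM.
\begin{enumerate}[\rm (i)]
\item If there is a deep point $z_0$ of degree $d$, then $\vol(P) \leq |Y|^{2d-1}\, \delta^+$.
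\item If $M$ is Ulrich, then $\vol(P) \leq \delta$.
\end{enumerate}
\end{theorem}

The proof needs some preparation. We begin with the components of $E = \Proj G(A)$. They all have dimension $d-1$, since $A$ is a complete domain.

By (a), a monomial in $\m^j$ has degree at least $j$. If its degree is exactly $j$ then it is a product of $j$ monomials from $Y$. So there is a surjection $G(A) \rt R$. Its kernel $\p$ is generated by the $(X^u)^*$ with $u \notin Y$. As $R$ is a domain of dimension $d$, the ideal $\p$ is a minimal prime of $G(A)$.

\begin{lemma}\label{others}
Let $\q \neq \p$ be a minimal prime of $G(A)$. There is a non-zero $u \in \Lambda \cap C$ with $(X^u)^* \notin \q$ such that
\[
X^{z} (X^{u})^{6d} \in \m^{8d} \quad \text{for every deep point } z.
\]
\end{lemma}
\begin{proof}
As $\p \not\subseteq \q$ there is $u \notin Y$ with $(X^u)^* \notin \q$. Note that $\deg u > 1$. Suppose $\deg u < 3/2$. Then $u$ lies in the cone over $P$. So for some $N \geq 1$ the point $Nu$ is a sum of $N \deg u > N$ elements of $Y$. This makes $(X^u)^*$ nilpotent, a contradiction. Thus $\deg u \geq 3/2$.

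It follows that $\sum_i \lfloor \ell_i(6du) \rfloor \geq 9d - d = 8d$. Choose integers $m_i$ with $0 \leq m_i \leq \ell_i(6du)$ and $\sum_i m_i = 8d$. We have $\ell_i(y_i) \leq \deg y_i = 1$. So for every $i$
\[
\ell_i\Big(z + 6du - \sum_j m_j y_j\Big) \geq \ell_i(z) + \ell_i(6du) - m_i - 8d\epsilon > 0.
\]
Hence $X^{z+6du}$ is divisible in $A$ by $\prod_j (X^{y_j})^{m_j}$, which lies in $\m^{8d}$.
\end{proof}

\begin{s}\label{curve}
\emph{The curve $\Gamma$:} Let $\Gamma \subseteq W$ be defined by the images of $x_3^*,\ldots,x_d^*$ in $R_1$. As the $x_i$ are general, $\Gamma$ is a \CM\ curve. It misses the toric strata of codimension at least two, and each of its components meets $\mathbb{T}$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{J} the curve $\Gamma \cap \mathbb{T}$ is smooth and irreducible. So $\Gamma$ is integral.

Each $D_e$ is Cartier along $\Gamma$, and its restriction to $\Gamma$ has degree $\vol(e)$. Put $S = k[x_1^*,x_2^*]$. The map $\pi \colon \Gamma \rt \PP^1 = \Proj S$ is finite of degree $\vol(P)$.

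Now consider the curve $E \cap \{x_3^* = \cdots = x_d^* = 0\}$. By generality, none of its generic points lies in a prescribed closed subset of $E$ of dimension $d-2$. So exactly one of them lies on $\Proj R$, namely the generic point $\gamma$ of $\Gamma \cap \mathbb{T}$. Each of the others lies on the component of some $\q \neq \p$, and the element $(X^u)^*$ of Lemma \ref{others} does not vanish there. We call these the \emph{other generic points}.
\end{s}

\begin{s}\label{dvr}
\emph{The valuation ring at $\gamma$:} Put $\varpi = X^{-\xi}$. Consider the open subset of the blow-up of $k[\Lambda \cap C]$ at the origin on which all the $X^y$, $y \in Y$, generate the pull-back of $\m$. Its coordinate ring is generated by monomials with $h \geq 0$. It contains $k[\Lambda_0]$ by our assumption on $Y$, and then it contains $\varpi$ by (b). So it equals $k[\Lambda_0][\varpi]$, and $\m$ generates the ideal $(\varpi^a)$ in it.

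Blowing up commutes with completion. Thus the blow-up of $A$ is regular at $\gamma$. For $y \in Y$ the elements $\varpi, x_3/X^y, \ldots, x_d/X^y$ form a regular system of parameters there. Let $\OO$ be the quotient of this local ring by the last $d-2$ of them. Then $\OO$ is an $\ov{A}$-algebra. It is a discrete valuation ring with uniformizer $\varpi$ and residue field $k(\Gamma)$, and $\m\OO = \varpi^a \OO$.

Let $M$ be as in Theorem \ref{basic}, and let $F$ be $M \otimes \OO$ modulo torsion. As $M$ has full support, $F$ is free of some rank $\rho \geq 1$. The module $F$ is the stalk at $\gamma$ of the sheaf defined by the Rees module of $M$. So the stalk at $\gamma$ of $\wt{G(M)}(j)$ is
\begin{equation}\label{stalk}
\varpi^{aj}F/\varpi^{a(j+1)}F .
\end{equation}
Since $G(M)$ is \CM, all its associated primes have dimension two. Thus \emph{a homogeneous element of $G(M)$ which vanishes at $\gamma$ and at the other generic points is zero.}
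\end{s}

\begin{lemma}\label{act}
Let $z$ be deep and let $0 \leq j \leq \min\{\deg z,\, 2d-1\}$. Then $X^z M \subseteq \m^j M$. For $m \in M$ the class of $X^z m$ in $G(M)_j$ vanishes at the other generic points.
\end{lemma}
\begin{proof}
Suppose $X^z m \in \m^i M$ with $i \leq 2d-1$, and let $\zeta \in G(M)_i$ be its class. For $u$ as in Lemma \ref{others} we have $(X^u)^{6d} X^z m \in \m^{8d}M \subseteq \m^{6d+i+1}M$. So a power of $(X^u)^*$ kills $\zeta$. Therefore $\zeta$ vanishes at the other generic points.

If also $i + 1 \leq \deg z$, then the image of $X^z m$ in $F$ lies in $\varpi^{a(i+1)}F$. So $\zeta$ vanishes at $\gamma$ as well. Hence $\zeta = 0$, that is, $X^z m \in \m^{i+1}M$. The result follows by induction on $i$.
\end{proof}

\begin{s}\label{layers}
\emph{The layers:} For $i \in \ZZ$ set $\FF_i = \varpi^i F/\varpi^{i+1}F$. A monomial $X^u$ maps $\FF_i$ bijectively onto $\FF_{i+h(u)}$. The module (\ref{stalk}) has the quotient $\FF_{aj}$, its top layer, and the submodule $\FF_{a(j+1)-1}$, its bottom layer. On both families of layers $G(A)$ acts through $R$.

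Let $V$ be the image of $M$ in $\FF_0$. It is a finite dimensional $k$-space, and it spans the $\rho$-dimensional $k(\Gamma)$-space $\FF_0$. Note that
\begin{equation}\label{top}
\text{the image of $\m^j M$ in $\FF_{aj}$ is $R_j V$.}
\end{equation}
Let $\V \subseteq \FF_0$ be the $\OO_\Gamma$-module generated by $V$. It is torsion-free of rank $\rho$, and $V \subseteq H^0(\Gamma,\V)$. Finally put $D = \sum_e \delta_e D_e$.
\end{s}

\begin{lemma}\label{bottom}
$H^0(\Gamma, \V(-D)) = 0$.
\end{lemma}
\begin{proof}
Put $j_i = \deg(z_i - \xi) - 1$. Then $0 \leq j_i \leq d$ and $h(z_i) = a(j_i+1) - 1$. Let $0 \leq l \leq d-1$ and let $u \in lP \cap \Lambda$. The point $z_i + u$ is deep. By Lemma \ref{act}, for each $m \in M$ the element $X^{z_i+u}m$ defines a class in $G(M)_{j_i+l}$. Let $N'$ be the $G(A)$-submodule of $G(M)$ generated by all these classes.

By Lemma \ref{act} the module $N'$ vanishes at the other generic points. So taking germs at $\gamma$ is injective on $N'$. The germs of its generators lie in the bottom layers. Also $\wt{R}$ is generated over $R$ in degrees at most $d-1$, by \ref{polytope}(1). It follows that $N'$ is isomorphic, as a graded $S$-module, to
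\[
N = \sum_i \wt{R}\, X^{z_i} V \ \subseteq\ \bigoplus_j \FF_{a(j+1)-1},
\]
where $\FF_{a(j+1)-1}$ is placed in degree $j$.

Multiplication by $X^{-\xi}$ identifies $N_j$ with the part of degree $j+1$ of the module $\sum_i \wt{R}\,X^{z_i-\xi}V$. Off the toric strata of codimension at least two, the sheaf on $W$ defined by $\sum_i \wt{R}\,X^{z_i - \xi}$ is $\OO_W(-D)$. So the sheaf on $\Gamma$ defined by $N(-1)$ is $\V(-D)$. We obtain an inclusion of sheaves on $\PP^1$,
\[
\pi_* \V(-D) \subseteq \wt{G(M)}(-1).
\]
By \ref{cut}, $G(M)$ is a free $S$-module with a basis in non-negative degrees. So the sheaf on the right has no non-zero sections.
\end{proof}

We can now give
\begin{proof}[Proof of Theorem \ref{basic}]
(i) Let $D^+ = \sum_e \max\{\delta_e,0\} D_e$. Then $\V(-D^+) \subseteq \V(-D)$. By Lemma \ref{bottom} the space $V$ embeds in $H^0(\V/\V(-D^+))$. So
\[
\dim_k V \leq \rho\, \delta^+ .
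\]
Apply Lemma \ref{act} to the deep points $z_0 + u$ with $u \in (d-1)P \cap \Lambda$. These have degree $2d-1$. By (\ref{top}) we get
\[
X^{z_0}\, \wt{R}_{d-1} V \subseteq R_{2d-1} V .
\]
By \ref{polytope}(1) the space $(x_1^*)^{1-d}\wt{R}_{d-1}$ spans $k(\Gamma)$ over $k(\PP^1)$. So the left side spans $\FF_{a(2d-1)}$ over $k(\PP^1)$, and its dimension over $k$ is at least $\rho \vol(P)$. The right side has dimension at most $|Y|^{2d-1}\dim_k V$. Therefore $\rho \vol(P) \leq |Y|^{2d-1} \rho\, \delta^+$.

(ii) If $M$ is Ulrich then $G(M) = S \cdot G(M)_0$. By (\ref{top}) we get $R_jV = S_jV$ for all $j$. Ratios of elements of $R_1$ generate the field $k(\Gamma)$, so $V$ spans $\FF_0$ over $k(\PP^1)$. Thus $\pi_*\V$ contains a trivial bundle of the same rank $\rho\vol(P)$, and $\chi(\V) \geq \rho \vol(P)$. By Lemma \ref{bottom},
\[
0 \geq \chi(\V(-D)) = \chi(\V) - \rho\,\delta \geq \rho\,(\vol(P) - \delta). \qedhere
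\]
\end{proof}

\begin{remark}\label{from-A}
An MCM $A$-module $M$ has full support, as $A$ is a domain. So the module $M/(x_3,\ldots,x_d)M$ has full support over $\ov{A}$. By \ref{cut} the conclusions of Theorem \ref{basic} therefore hold for $A$-modules as well.
\end{remark}

\section{Two families of cones}
In this section we construct admissible cones for which the inequalities of Theorem \ref{basic} fail. Here $\Lambda = \ZZ^d$ and $h$ is the last coordinate. The space of cones has its natural topology. We first show that any such example survives a small enlargement.

\begin{lemma}\label{open}
Let $C_0$ be an admissible cone, and fix finitely many points which are deep for $C_0$. There is a non-empty open set of cones $C$, all admissible, for which these points are still deep.
\end{lemma}
\begin{proof}
Consider the cones $C$ which contain $C_0 \setminus \{0\}$ in their interior and lie in a small neighbourhood of $C_0$. They form a non-empty open set. If the neighbourhood is small enough then $\deg > 0$ on $C \setminus \{0\}$, and all the sets $C \cap \{\deg \leq 3/2\}$ lie in one compact set. This compact set has only finitely many lattice points outside the closed cone $C_0$. After shrinking the neighbourhood, none of them lies in $C$. So $C$ is admissible. The forms $\ell_i$ and the number $\epsilon$ depend continuously on $C$, and deepness is defined by strict inequalities.
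\end{proof}

Note that $Y$, $\vol(P)$, $\delta$ and $\delta^+$ do not depend on the cone.

\begin{s}\label{big}
\emph{The construction for $d \geq 4$:} Put $m = d-2$ and let $p$ be a large integer. Take $a = p$. Write points of $\Lambda$ as $(v,s,h)$ with $v \in \ZZ^m$. Let $e_1,\ldots,e_m$ be the standard basis of $\ZZ^m$ and put
\[
\theta = (m-1,\ p-1,\ -1,\ldots,-1) \in \ZZ^m .
\]
This vector is primitive and its entries add up to $p$. Let $P$ be the convex hull of the $d+1$ points
\begin{gather*}
y_i = (e_i,0,p) \quad (1 \leq i \leq m), \qquad y_{m+1} = (\theta,1,p), \\
y_{m+2} = (0,1,p), \qquad y_* = (e_1+e_2,0,p).
\end{gather*}
Their differences generate $\Lambda_0$. They satisfy the single relation
\begin{equation}\label{circuit}
p\,y_* + y_{m+2} = (p-m+1)\,y_1 + y_2 + \cdots + y_{m+1}.
\end{equation}

For a point $(v,s,h)$ of degree $t = h/p$ put $\sigma = \sum_i v_i$, $b = t-s$ and $q = \sigma - b$. Let $C_0$ be the cone defined by the linear forms
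\[
\ell_i = \Big(1-\frac1p\Big)\Big(v_i - \frac{q\,\theta_i}{p}\Big) \ \ (1 \leq i \leq m), \qquad
\ell_{m+1} = \frac{q}{p}, \qquad \ell_{m+2} = \frac{b+ps-q}{p}.
\]
We have $\ell_1 + \cdots + \ell_m = (1-1/p)\,b$ and $\sum_{i=1}^d \ell_i = t$. In the coordinates $(\ell_1,\ldots,\ell_d)$ the points $y_{m+1}$ and $y_{m+2}$ are the last two unit vectors. For $i \leq m$ the only non-zero coordinates of $y_i$ are $\ell_i = 1 - 1/p$ and $\ell_d = 1/p$. So the forms are linearly independent and $\epsilon = 1/p$.

The vector $\omega = y_* - y_1$ has coordinates
\[
\frac1p\Big( -(m-1)c,\ c,\ \ldots,\ c,\ 1,\ -1 \Big), \qquad \text{where } c = 1 - \frac1p .
\]
Thus $y_* \in C_0$, and $1/(2p) \leq |\ell_i(\omega)| \leq m/p$ for all $i$.
\end{s}

\begin{lemma}\label{adm}
For large $p$ we have $Y = \{y_1,\ldots,y_d,y_*\}$, and $C_0$ is admissible.
\end{lemma}
\begin{proof}
Let $(v,s,h)$ be a non-zero lattice point of $C_0$ with $t < 3/2$. Then
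\[
b \geq 0, \qquad 0 \leq q \leq b + ps, \qquad v_i \geq q\,\theta_i/p .
\]
So $s \leq t$ and $(p-1)s \geq -t$. Hence $s$ is $0$ or $1$.

Case 1: $s = 0$. Here $0 \leq q \leq t$ and $\sigma = t + q < 3$. All the $v_i$ exceed $-1$, so they are non-negative. If $q = 0$ then $t = \sigma = 1$, and our point is one of $y_1,\ldots,y_m$. If $q > 0$ then $v_1, v_2 \geq 1$. So $v = e_1+e_2$, and $2 = t + q \leq 2t$ gives $t \geq 1$. Our point is then
\[
(2-t)\,y_* + (t-1)(y_1+y_2).
\]
It lies in the cone over $P$, and it equals $y_*$ if $t = 1$.

Case 2: $s = 1$. Here $t = 1 + b$ with $0 \leq b < 1/2$. The integer $\sigma = q + b$ is at most $p + 2b < p+1$. So $q \leq \sigma \leq p$. Put $b_i = v_i - q\theta_i/p$. These numbers are non-negative and add up to $b$. Our point is
\[
\frac qp\, y_{m+1} + \Big(1 - \frac qp\Big) y_{m+2} + \sum_{i=1}^m b_i\, y_i ,
\]
which lies in the cone over $P$. If $t = 1$ then $v = q\theta/p$. As $\theta$ is primitive, $q$ is $0$ or $p$, and our point is $y_{m+2}$ or $y_{m+1}$.

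This proves (a) and the description of $Y$. The formula in Case 1 shows that $(e_1+e_2,0,p+1) \in C_0$, which gives (b).
\end{proof}

\begin{proposition}\label{prop-big}
Let $d \geq 4$. There is a non-empty open set $\mathcal{C}$ of cones in $\RR^d$ with the following property. For every rational $C \in \mathcal{C}$, no MCM module over $A = k[[\ZZ^d \cap C]]$, and no MCM module of full support over $\ov{A}$, has a \CM\ associated graded module.
\end{proposition}
\begin{proof}
We use the construction \ref{big}. Take $\xi = (0,0,-1)$, and note that $|\ell_i(\xi)| \leq 1/p$ for all $i$. Put $\kappa = 18d$ and
\[
z_0 = \sum_{j=1}^d y_j, \qquad z_i = \xi + (z_0 - y_i) \pm \kappa\,\omega \quad (1 \leq i \leq d).
\]
The sign is chosen so that $\ell_i(\pm\omega) > 0$. Then $z_i - \xi$ has degree $d-1$, and
\[
\ell_i(z_i) \geq \frac{\kappa}{2p} - \frac1p > \frac{8d}{p} = 8d\epsilon .
\]
The remaining coordinates of $z_i$, and all the coordinates of $z_0$, tend to $1$ as $p \rt \infty$. So $z_0,\ldots,z_d$ are deep for large $p$.

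By (\ref{circuit}) the ring $R$ is a hypersurface of degree $p+1$. As $W \rt \Proj R$ is birational, $\vol(P) = p+1$.

Next we bound $\delta^+$. Let $c_\alpha$ be the coefficient of $y_\alpha$ in (\ref{circuit}). The polytope $P$ is the convex hull of a circuit. So each of its facets $e$ is a simplex, obtained by omitting one point $y_\alpha$ from the left side of (\ref{circuit}) and one point $y_\beta$ from the right side. There are $2(m+1)$ facets. Put $\nu_e = \vol(e)\lambda_e$. Then $\nu_e(y_\alpha)$ is the normalized volume of the simplex with vertex set $Y \setminus \{y_\beta\}$. By Cramer's rule this is $c_\beta$. In the same way $\nu_e(y_\beta) = c_\alpha$, and $\nu_e$ vanishes on the other points of $Y$.

It follows that $\nu_e(\omega) = \nu_e(y_*) - \nu_e(y_1)$ is one of $-(m-1)$, $1$, $-1$, $0$. If $y_\alpha = y_*$ then $\nu_e(z_0 - y_\beta) = 0$. If $y_\alpha = y_{m+2}$ then $\nu_e(z_0 - y_{m+2}) = \nu_e(y_\beta) = 1$. In both cases $\delta_e\vol(e) \leq 1 + \kappa m$. Therefore
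\[
\delta^+ \leq 2(m+1)(1+\kappa m).
\]
This bound does not depend on $p$, and neither does $|Y| = d+1$. Fix $p$ so large that $\vol(P) = p + 1 > |Y|^{2d-1}\delta^+$. Let $\mathcal{C}$ be the open set given by Lemma \ref{open}. The result follows from Theorem \ref{basic}(i) and Remark \ref{from-A}.
\end{proof}

\begin{s}\label{small}
\emph{The construction for $d = 3$:} Take $a = 2$ and write points of $\Lambda$ as $(v_1,v_2,h)$. Let $P$ be the triangle with vertices
\[
y_1 = (4,1,2), \qquad y_2 = (1,2,2), \qquad y_3 = (1,0,2).
\]
Its other lattice points are $(j,1,2)$ for $j = 1,2,3$. So the differences of elements of $Y$ generate $\Lambda_0$. We have $\vol(P) = 6$, and the edges have lattice lengths $2, 1, 1$. Let $C_0$ be the cone over $P$. It is defined by the forms
\[
f_1 = 2v_1 - h, \qquad f_2 = -2v_1 + 6v_2 + h, \qquad f_3 = -2v_1 - 6v_2 + 7h,
\]
and the three forms $\lambda_e$ are the $f_i/2$.

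No point of $Y$ has all its coordinates even. So $C_0$ has no lattice point with $h = 1$. Its lattice points with $h = 3$ are the $(v_1,v_2,3)$ with $2 \leq v_1 \leq 4$ and $1 \leq v_2 \leq 2$. Thus $C_0$ is admissible. As $\epsilon = 0$, every lattice point in the interior of $C_0$ is deep.
\end{s}

\begin{proposition}\label{prop-small}
There is a non-empty open set $\mathcal{C}$ of cones in $\RR^3$ such that $k[[\ZZ^3 \cap C]]$ has no Ulrich module for any rational $C \in \mathcal{C}$. The same conclusion holds for the cone $C_0$ of \ref{small}.
\end{proposition}
\begin{proof}
Take $\xi = (0,0,-1)$ and
\[
z_1 = (2,1,3), \qquad z_2 = (4,1,3), \qquad z_3 = (4,2,3).
\]
The values of $(f_1,f_2,f_3)$ at these points are $(1,5,11)$, $(5,1,7)$ and $(5,7,1)$. So they are deep, and $\min_i \lambda_e(z_i) = 1/2$ for each edge $e$. By (\ref{mink}),
\[
\delta = \frac12\,(2+1+1) - \vol(P)\deg \xi = 2 + 3 = 5 < \vol(P).
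\]
The result follows from Theorem \ref{basic}(ii), Remark \ref{from-A} and Lemma \ref{open}.
\end{proof}

\section{Proof of Theorem \ref{main}}
In this section we pass from an open set of cones to almost all cyclic quotients. We then deduce Corollary \ref{all-dim}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal{C}$ be the open set of Proposition \ref{prop-big} if $d \geq 4$, and that of Proposition \ref{prop-small} if $d = 3$. It does not depend on $k$. Put
\[
\mathcal{U} = \{\, g\ZZ^d \mid g \in \SL_d(\RR),\ g^{-1}(\RR^d_{\geq 0}) \in \mathcal{C} \,\} \subseteq \mathcal{L}.
\]
This set is open. It is non-empty, because $\SL_d(\RR)$ acts transitively on the set of cones. It is invariant under the positive diagonal matrices, because they preserve $\RR^d_{\geq 0}$. By \ref{ergodic}(1) we get $\mu(\mathcal{U}) = 1$.

For $w \in \mathcal{W}_r$ set $L_w = \{u \in \ZZ^d \mid w \cdot u \equiv 0 \pmod r\}$. The map $w \mapsto r^{-1/d}L_w$ takes $\mathcal{W}_r$ onto $\mathcal{L}_r$. Each of its fibres is a free orbit of $(\ZZ/r)^\times$. Define
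\[
\mathcal{B}_r = \{ w \in \mathcal{W}_r \mid r^{-1/d}L_w \in \mathcal{U} \}.
\]
By \ref{ergodic}(2) we have $|\mathcal{B}_r|/|\mathcal{W}_r| \rt 1$.

Let $w \in \mathcal{B}_r$. Write $r^{-1/d}L_w = g\ZZ^d$ with $C = g^{-1}(\RR^d_{\geq 0}) \in \mathcal{C}$. The linear map $r^{1/d}g$ identifies $\ZZ^d \cap C$ with $L_w \cap \RR^d_{\geq 0}$. So $C$ is rational and $A_{r,w} \cong k[[\ZZ^d \cap C]]$. Now (i) follows from Proposition \ref{prop-big}. For $d \geq 4$ assertion (ii) follows from (i), and for $d = 3$ it follows from Proposition \ref{prop-small}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all-dim}]
Let $d = \max\{n,4\}$ and let $r$ be a large prime. The proportion of $w \in \mathcal{W}_r$ with all entries non-zero tends to one. So we can choose such a $w$ in $\mathcal{B}_r$. Then $A = A_{r,w}$ is an isolated singularity. If $n \geq 4$ we are done.

Let $n$ be $2$ or $3$. In \ref{setup} choose a set of monomials which contains a generating set of $\m$ together with all products of two of its members. These monomials embed the complement of the origin in the affine toric variety into a projective space. By Bertini's theorem the \CM\ ring $A' = A/(x_{n+1},\ldots,x_4)$ is an isolated singularity. So it is a normal domain.

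Suppose $M$ is an MCM $A'$-module with $G(M)$ \CM. Then $M$ has full support. By \ref{cut} the module $M \otimes_{A'} \ov{A}$ is an MCM $\ov{A}$-module of full support with \CM\ associated graded module. This contradicts Proposition \ref{prop-big}.
\end{proof}

\section{Rings with \CM\ associated graded ring}
In this section we show that quotient singularities can lack Ulrich modules even when $G(A)$ is \CM.

\begin{example}\label{explicit}
Let $C_0$ be the cone of \ref{small} and let $A = k[[\ZZ^3 \cap C_0]]$. The map $(f_1,f_2,f_3)$ identifies $\ZZ^3$ with a sublattice of index $72$ in $\ZZ^3$. So $A$ is the ring of invariants of a diagonalizable group scheme of order $72$. It is the complete subring of $k[[U,V,Z]]$ generated by
\begin{gather*}
U^6,\quad V^{12},\quad Z^{12},\quad V^6Z^6,\quad U^2V^4Z^4,\quad U^4V^2Z^2, \\
UV^5Z^{11},\quad U^3V^3Z^9,\quad U^5VZ^7,\quad UV^{11}Z^5,\quad U^3V^9Z^3,\quad U^5V^7Z .
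\end{gather*}
By Proposition \ref{prop-small} it has no Ulrich module.

We claim that these monomials do generate $\m$, and that a monomial lies in $\m^j$ if and only if its degree is at least $j$. Every lattice point of $C_0$ is a sum of vertices of $P$ and of one lattice point with $h \leq 5$. So it suffices to decompose the points with $h = 4$ and $h = 5$. Each point with $h = 4$ is a sum of two elements of $Y$, as $P$ is a lattice polygon. The points with $h = 5$ have $3 \leq v_1 \leq 5$ and $v_2 \in \{1,4\}$, or $3 \leq v_1 \leq 8$ and $v_2 \in \{2,3\}$. Each of them is the sum of an element of $Y$ and a point with $h = 3$. This proves the claim.

So the powers of $\m$ are integrally closed. The extended Rees algebra is then defined by a normal affine semigroup, and $G(A)$ is \CM\ by Hochster's theorem.
\end{example}

For rings of this kind the question of \cite{P} does have a positive answer.

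\begin{proposition}
Let $C$ be a rational cone and let $A = k[[\Lambda \cap C]]$. Assume that $A$ is not regular and that all powers of $\m$ are integrally closed. Then there is a non-free MCM $A$-module with \CM\ associated graded module.
\end{proposition}
\begin{proof}
The monomial primes of height one generate the class group of $A$, which is non-zero. So one of them, say $I$, is not principal. The ring $A/I$ is the semigroup ring of a facet of $C$. A sum of points of $C$ lies on this facet if and only if each summand does. It follows that the powers of the maximal ideal of $A/I$ are integrally closed, and that $I \cap \m^{j+1} = \m^j I$ for all $j \geq 0$. As in Example \ref{explicit}, the rings $G(A)$ and $G(A/I)$ are \CM. We have an exact sequence
\[
0 \rt G(I)(-1) \rt G(A) \rt G(A/I) \rt 0 .
\]
By the depth lemma $G(I)$ is \CM\ of dimension $d$.
\end{proof}

\end{document}
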